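\documentclass[reqno]{amsart}

\usepackage[hmargin=35mm, vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarkintro}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\CDem}{\mathfrak{CD}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

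\numberwithin{equation}{section}

\begin{document}

\title[Kac--Moody groups over valuation rings]{A short proof of the Curtis--Tits presentation of Kac--Moody groups over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $2$-spherical generalised Cartan matrix and $R$ a valuation ring with field of fractions $\KK$. Marquis and M\"uhlherr showed that, if the residue field of $R$ is not too small, the Kac--Moody group $\G_A(R)$ is the amalgam of its standard subgroups of rank at most $2$ and embeds in $\G_A(\KK)$.

We give a short proof of their theorem, under the same hypotheses and for all Kac--Moody root data. It rests on one observation: an explicit subset of the amalgam, taken modulo the torus, is a covering of the building of $\G_A(\KK)$.
\end{abstract}

\maketitle

\section{Introduction}

Steinberg \cite{St68} described the simply connected Chevalley groups over a field by generators and relations, and Stein \cite{Ste73} showed that this description remains correct over a local ring.

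For a generalised Cartan matrix (GCM) $A=(a_{ij})_{i,j\in I}$ and a ring $R$, Tits \cite{Tits87} took a presentation of this kind as the definition of a \emph{Kac--Moody group} $\G_A(R)$. When $R$ is a domain with field of fractions $\KK$, a second group deserves that name: the subgroup $\G_A^{\min}(R)$ of $\G_A(\KK)$ generated by the copies of $\SL_2(R)$ belonging to the simple roots. The two groups agree only if Tits' relations over $R$ imply all the relations that his generators satisfy over $\KK$.

Suppose that $A$ is \emph{$2$-spherical}, meaning that $A_J:=(a_{ij})_{i,j\in J}$ is a Cartan matrix whenever $|J|\leq 2$. There is then a third group, the \emph{Curtis--Tits amalgam} $\CT_A(R)$. It is the inductive limit, along the standard inclusions, of the simply connected Chevalley groups $\CDem_J(R)$ of type $A_J$ with $|J|\leq 2$. For a local ring $R$ with residue field $k$, the usual restriction on small fields can be written as
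\begin{equation}
|k|>a_{ij}a_{ji}\quad\textrm{for all distinct $i,j\in I$.}\tag{co}
\end{equation}
It excludes $k=\FF_2$ in the presence of a subdiagram $B_2$, and $k=\FF_2,\FF_3$ in the presence of a subdiagram $G_2$.

The purpose of this paper is to give a short proof of the following theorem of Marquis and M\"uhlherr \cite[Theorem~A]{MM25}.

\begin{thmintro}\label{thmintro:main}
Suppose that the GCM $A$ is $2$-spherical and that the valuation ring $R$, with field of fractions $\KK$, satisfies \textup{(co)}. Then both canonical arrows in
$$\CT_A(R)\to\G_A(R)\to\G_A^{\min}(R)\subseteq\G_A(\KK)$$
are isomorphisms. In particular, $\G_A(R)$ embeds in $\G_A(\KK)$.
\end{thmintro}

We prove it in the general form of \cite[Theorem~8.9]{MM25}, which allows an arbitrary Kac--Moody root datum (see Theorem~\ref{thm:main}).

The argument takes place in the amalgam $\Gamma$ itself. Let $B^{\pm}\leq\Gamma$ be generated by the torus $T$ and the root groups $U_{\pm\alpha_i}$ ($i\in I$). The image of $g\in\Gamma$ in $\G_A(k)$ lies in a unique Birkhoff cell $B_k^+\rho(g)B_k^-$, with $\rho(g)$ in the Weyl group. Set
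$$Y:=\{g\in\Gamma \mid g\in\rho(g)B^+\}.$$
We show that the natural map from $Y/T$ to the building $\G_A(\KK)/B^-_{\KK}$ is a covering. Since buildings are simply connected, it is injective on each connected component. The component of $T$ contains $B^+/T$ and meets every coset $gB^-$, and Theorem~\ref{thmintro:main} follows in a few lines.

\begin{remarkintro}
Over fields, Theorem~\ref{thmintro:main} is due to Abramenko and M\"uhlherr \cite{AM97}. Allcock \cite{All16} showed that its first arrow is bijective over much more general rings. Corveleyn \cite{Cor26} recently found another proof of the injectivity of $\G_A(R)\to\G_A(\KK)$ when $A$ is $3$-spherical and simply laced and $k\neq\FF_2$. We use none of these theorems. Our inputs are the twin BN-pair of a Kac--Moody group over a field, the simple connectedness of buildings, and classical facts on Chevalley groups of rank at most $2$.

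The proof in \cite{MM25} extends a method of M\"uhlherr \cite{Muh}. It analyses the kernel of reduction to $k$, compares parabolic subgroups over $R$ and over $\KK$ by means of Mathieu's ind-scheme, and computes intersections of opposite parabolic subgroups. It then develops an axiomatic theory of twin chamber systems, proves by a sequence of gallery homotopies that their pairs of opposite chambers form a simply connected system, and applies Tits' lemma. None of these steps is needed below. Several of them have independent interest and hold beyond valuation rings, and we do not recover them in that generality.
\end{remarkintro}

\begin{remarkintro}
The definition of $Y$ comes from \cite{MM25}. It is the counterpart, inside the amalgam, of the graph of the map $\omega_c$ built from the residue field in \cite[Lemma~8.5]{MM25}. That map is combined with simple connectedness in \cite[Proposition~7.4]{MM25}, as the first step of the homotopy argument. Our Lemma~\ref{lemma:permute} is the analogue for $\Gamma$ of \cite[Lemma~4.3]{MM25}, and the matrix computation in Lemma~\ref{lemma:existence} also appears in \cite[Lemma~5.2]{MM25}. The idea of proving that a unipotent subgroup embeds by constructing a covering of the opposite building goes back to Tits \cite{Tits86,Tits87} (see also \cite[Chapter~8]{AB08}). Our contribution is to see that the covering property of $Y/T$ can be checked directly in $\Gamma$, and that it already implies the whole theorem.
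\end{remarkintro}

Section~\ref{section:prelim} states the known results we rely on. Section~\ref{section:amalgam} contains two lemmas on subgroups of the amalgam. In Section~\ref{section:covering}, we construct the covering and deduce the theorem.


\section{Preliminaries}\label{section:prelim}

All rings are commutative with $1$.

\subsection{Kac--Moody groups}
Our reference is \cite[Chapter~7]{Mar18}. Fix a $2$-spherical GCM $A=(a_{ij})_{i,j\in I}$. Let $\WW=\langle s_i \mid i\in I\rangle$ be its Weyl group, with length function $\ell$, and let $\Phi=\Phi^+\sqcup\Phi^-$ be its set of real roots, with simple roots $\alpha_i$. For $J\subseteq I$, the submatrix $A_J$ has Weyl group $\WW_J=\langle s_j\mid j\in J\rangle$ and real roots $\Phi_J=\Phi\cap\sum_{j\in J}\ZZ\alpha_j$. We put $\Phi_J^{\pm}:=\Phi_J\cap\Phi^{\pm}$, and write $i$ for $\{i\}$ in subscripts.

Fix also a \textbf{Kac--Moody root datum} $\DDD=(I,A,\Lambda,(c_i)_{i\in I},(h_i)_{i\in I})$. Thus the $c_i$ lie in the lattice $\Lambda$, the $h_i$ lie in its dual, and $\langle c_j,h_i\rangle=a_{ij}$. For a ring $R$, let $T_R:=\Hom(\Lambda,R^{\times})$, and for $r\in R^\times$ let $r^{h_i}\in T_R$ be the map $\lambda\mapsto r^{\langle\lambda,h_i\rangle}$.

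The group $G_R=\G_{\DDD}(R)$ is generated by $T_R$ and by one copy $\{x_{\alpha}(a)\mid a\in R\}$ of $(R,+)$ for each $\alpha\in\Phi$. With $\widetilde{s}_i(r):=x_{\alpha_i}(r)x_{-\alpha_i}(r\inv)x_{\alpha_i}(r)$ and $\widetilde{s}_i:=\widetilde{s}_i(1)$, its defining relations are
\begin{align}
[x_{\alpha}(a),x_{\beta}(b)]&=\textstyle\prod_{m,n\geq 1,\ m\alpha+n\beta\in\Phi}\ x_{m\alpha+n\beta}(C^{\alpha\beta}_{mn}a^mb^n),\tag{R0}\\
t\,x_{\alpha_i}(a)\,t\inv&=x_{\alpha_i}(t(c_i)a),\tag{R1}\\
\widetilde{s}_i\,t\,\widetilde{s}_i^{\,-1}&=s_i(t),\tag{R2}\\
\widetilde{s}_i(r\inv)&=\widetilde{s}_i\,r^{h_i},\tag{R3}\\
\widetilde{s}_i\,x_{\alpha}(a)\,\widetilde{s}_i^{\,-1}&=x_{s_i\alpha}(\pm a),\tag{R4}
\end{align}
for $a,b\in R$, $r\in R^{\times}$ and $t\in T_R$. The integers $C^{\alpha\beta}_{mn}$ and the signs do not depend on $R$, and their values will play no role. Relation (R0) is imposed for the prenilpotent pairs $\{\alpha,\beta\}$; in a finite root system, these are all the pairs with $\beta\neq\pm\alpha$. When the $h_i$ form a basis of the dual of $\Lambda$, the datum is called \textbf{simply connected} and $\G_{\DDD}$ is denoted by $\G_A$.

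Let $U_R^{\pm}\leq G_R$ be generated by the $x_{\alpha}(a)$ with $\alpha\in\Phi^{\pm}$. If $R$ is a domain with field of fractions $\KK$, then $\G^{\min}_{\DDD}(R)$ is the subgroup of $G_{\KK}$ generated by $T_R$ and the images of $\SL_2(R)$ under the standard morphisms $\SL_2(\KK)\to G_{\KK}$ indexed by $I$ (see \cite[\S8.8]{Mar18}). If $R$ is moreover local, then $\SL_2(R)$ is generated by elementary matrices, so that $\G^{\min}_{\DDD}(R)$ is the image of $G_R\to G_{\KK}$.

\subsection{The twin BN-pair over a field}\label{subsection:fields}
Let $\FF$ be a field. We use the following facts (see \cite[\S7.4.6 and Appendix~B]{Mar18} and \cite[\S6.3.3]{AB08}). The torus $T_{\FF}$ embeds in $G_{\FF}$, and $s_i\mapsto\widetilde{s}_iT_{\FF}$ identifies $\WW$ with a group of cosets of $T_{\FF}$. The subgroups $B^{\pm}_{\FF}:=T_{\FF}\ltimes U^{\pm}_{\FF}$ intersect in $T_{\FF}$ and belong to a twin BN-pair with Weyl group $\WW$. Thus, for each sign $\epsilon$, we have the \textbf{Bruhat} and \textbf{Birkhoff decompositions}
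$$G_{\FF}=\coprod_{w\in\WW}B^{\epsilon}_{\FF}wB^{\epsilon}_{\FF}=\coprod_{w\in\WW}B^{\epsilon}_{\FF}wB^{-\epsilon}_{\FF},$$
as well as the twin BN-pair axiom
\begin{equation}\label{eqn:twin}
B^{\epsilon}_{\FF}s_iB^{\epsilon}_{\FF}wB^{-\epsilon}_{\FF}=B^{\epsilon}_{\FF}s_iwB^{-\epsilon}_{\FF}\quad\textrm{if $\ell(s_iw)<\ell(w)$.}
\end{equation}
The parabolic subgroup $P^{\epsilon}_{i\FF}:=B^{\epsilon}_{\FF}\cup B^{\epsilon}_{\FF}s_iB^{\epsilon}_{\FF}$ is the product of the $i$-th standard image of $\SL_2(\FF)$ with $B^{\epsilon}_{\FF}$. We record two standard consequences of (\ref{eqn:twin}).

\begin{lemma}\label{lemma:Birkhoff}
Let $w\in\WW$ and $i\in I$. Then:
\begin{enumerate}
\item $w\inv B^+_{\FF}wB^-_{\FF}\subseteq B^+_{\FF}B^-_{\FF}$.
\item $B^+_{\FF}wP^-_{i\FF}=B^+_{\FF}wB^-_{\FF}\cup B^+_{\FF}ws_iB^-_{\FF}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply (\ref{eqn:twin}) once for each letter of a reduced word for $w$. In (2), neither side changes if $w$ is replaced by $ws_i$, so we may assume that $\ell(ws_i)<\ell(w)$. Taking inverses in (\ref{eqn:twin}) for $w\inv$ and $\epsilon=-$ then gives $B^+_{\FF}wB^-_{\FF}s_iB^-_{\FF}=B^+_{\FF}ws_iB^-_{\FF}$.
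\end{proof}

\subsection{Chevalley groups of rank at most \texorpdfstring{$2$}{2}}
For $J\subseteq I$ with $|J|\leq 2$, let $\CDem_J$ be the simply connected Chevalley--Demazure group scheme of type $A_J$, and let $\B_J^{\pm}$ be its standard Borel subgroup schemes. For instance, $\CDem_i=\SL_2$, with $x_{\alpha_i}(a)=\begin{psmallmatrix}1&a\\0&1\end{psmallmatrix}$ and $x_{-\alpha_i}(a)=\begin{psmallmatrix}1&0\\-a&1\end{psmallmatrix}$, and $\B_i^+$ (resp.\ $\B_i^-$) consists of the upper (resp.\ lower) triangular matrices. For a local domain $R$ with field of fractions $\KK$, we need three facts.
\begin{enumerate}
\item[(Ch1)] The canonical map $\G_{A_J}(R)\to\CDem_J(R)$ is an isomorphism \cite[Corollary~2.14]{Ste73}. This is already needed to define the first arrow in Theorem~\ref{thmintro:main}.
\item[(Ch2)] The group $\B_J^{\pm}(R)$ is generated by the elements $r^{h_j}$ ($j\in J$, $r\in R^\times$) and $x_{\alpha}(a)$ ($\alpha\in\Phi_J^{\pm}$, $a\in R$), and the former generate $\B_J^+(R)\cap\B_J^-(R)$. As $\B_J^{\pm}$ is a closed subscheme, $\CDem_J(R)\cap\B_J^{\pm}(\KK)=\B_J^{\pm}(R)$. See \cite{Dem65}.
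\item[(Ch3)] If $R$ satisfies (co), then each $x_{\alpha}(a)$ with $\alpha\in\Phi_J^{\pm}$ and $a\in R$ lies in the subgroup of $\CDem_J(R)$ generated by the $x_{\pm\alpha_j}(R)$ with $j\in J$ \cite[Lemma~11.1]{All16}.
\end{enumerate}

\subsection{Chamber systems}
A \textbf{chamber system} over $I$ is a set with an equivalence relation $\sim_i$ for each $i\in I$. The classes of $\sim_i$ are the \textbf{$i$-panels}, and a \textbf{chamber map} is a map preserving each $\sim_i$. A \textbf{$J$-gallery} is a finite sequence in which any two consecutive terms are related by some $\sim_j$ with $j\in J$. The classes of chambers joined by $J$-galleries are the \textbf{$J$-residues}; for $J=I$, one speaks of galleries and connected components. An \textbf{elementary homotopy} replaces a segment of a gallery that is a $J$-gallery, where $|J|\leq 2$, by another $J$-gallery with the same ends.

For a field $\FF$, the set $\Delta_{\FF}:=G_{\FF}/B^-_{\FF}$ is a building whose $i$-panels are the sets $gP^-_{i\FF}/B^-_{\FF}$. Buildings are \textbf{simply connected}: every closed gallery can be reduced to a single chamber by elementary homotopies \cite[Theorem~4.3]{Ron89}. We use this through the usual lifting argument.

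\begin{lemma}\label{lemma:lifting}
Let $p\co\CCC\to\Delta$ be a chamber map to a building. Suppose that $p$ maps each $i$-panel onto an $i$-panel for all $i\in I$, and is injective on each $J$-residue with $|J|\leq 2$. Then $p$ is injective on each connected component of $\CCC$.
\end{lemma}
\begin{proof}
Fix $c\in\CCC$. Since $p$ is bijective on panels, every gallery starting at $p(c)$ has a unique lift starting at $c$, and $J$-galleries lift to $J$-galleries. By the injectivity on residues, an elementary homotopy does not move the end of the lift. If a gallery joins $c$ to a chamber $c'$ with $p(c')=p(c)$, its image is closed and can be reduced to the gallery $(p(c))$. Hence $c'=c$.
\end{proof}


\section{Subgroups of the Curtis--Tits amalgam}\label{section:amalgam}

From now on, $R$ is a valuation ring satisfying (co), with field of fractions $\KK$ and residue field $k$, and $J$ denotes a subset of $I$ with $|J|\leq 2$.

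\begin{definition}
Let $\DDD(J):=(J,A_J,\Lambda,(c_j)_{j\in J},(h_j)_{j\in J})$. The \textbf{Curtis--Tits amalgam} $\Gamma=\CT_{\DDD}(R)$ is the inductive limit of the groups $\G_{\DDD(J)}(R)$. Composing the canonical map $\Gamma\to G_R$ with the maps induced by $R\to\KK$ and $R\to k$, we get morphisms
$$\varphi\co\Gamma\to G_{\KK}\quad\textrm{and}\quad\pi\co\Gamma\to G_k.$$
\end{definition}

\begin{remark}\label{remark:sc}
If $\DDD$ is simply connected, then $\Gamma=\CT_A(R)$ (cf.\ \cite[Remark~8.10]{MM25}). Indeed, $T_R$ is then the direct product of the groups $\{r^{h_j}\mid r\in R^{\times}\}$, and it is enough to impose (R1) and (R2) for $t=r^{h_j}$. Each defining relation of $\Gamma$, including those of $T_R$, then involves at most two elements of $I$. So $\Gamma$ is the inductive limit of the groups $\G_{A_J}(R)=\CDem_J(R)$.
\end{remark}

Since $T_R$ embeds in $T_{\KK}\leq G_{\KK}$, it can be viewed as a subgroup $T$ of $\Gamma$, on which $\varphi$ is injective. For $\alpha\in\Phi_J$, let $U_{\alpha}:=x_{\alpha}(R)\leq\Gamma$. By (R1), (R2) and (R4), it is normalised by $T$.

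By (Ch1), there is a morphism $\iota_J\co\CDem_J(R)\to\Gamma$ sending each $x_{\alpha}(a)$ and each $r^{h_j}$ to the element of the same name. Comparing values on generators, we see that $\varphi\circ\iota_J$ and $\pi\circ\iota_J$ are the natural maps
$$\CDem_J(R)\to\CDem_J(\FF)\to G_{\FF}$$
for $\FF=\KK$ and $\FF=k$, respectively. Define subgroups of $\Gamma$ by
$$L_J:=T\,\iota_J(\CDem_J(R))\quad\textrm{and}\quad B^{\pm}:=\langle T,\ U_{\pm\alpha_i}\mid i\in I\rangle.$$
By (R4), the subgroups $L_i=\langle T,U_{\alpha_i},U_{-\alpha_i}\rangle$ generate $\Gamma$. By (Ch2) and (Ch3),
\begin{equation}\label{eqn:co}
\iota_J(\B^{\pm}_J(R))\subseteq B^{\pm}.
\end{equation}
This inclusion is our only use of (co).

\begin{lemma}\label{lemma:permute}
For all $i\in I$, we have $B^{\pm}L_i=L_iB^{\pm}$.
\end{lemma}
\begin{proof}
We treat $B^+$; the other case is symmetric. Let $V$ be generated by all $U_{\alpha}$ with $\alpha\in\Phi^+_{\{i,j\}}\setminus\{\alpha_i\}$ for some $j\neq i$. For such an $\alpha$, any root $m\alpha\pm n\alpha_i$ with $m,n\geq 1$ has a positive coefficient on $\alpha_j$, and so lies again in $\Phi^+_{\{i,j\}}\setminus\{\alpha_i\}$. Hence $L_i$ normalises $V$ by (R0). The group $VL_i=L_iV$ contains the generators of $B^+$, and $V\subseteq B^+$ by (\ref{eqn:co}). Thus $B^+L_i=VL_i=L_iB^+$.
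\end{proof}

\begin{lemma}\label{lemma:rank2}
Let $h\in L_J$. If $\varphi(h)\in B^{\pm}_{\KK}$, then $h\in B^{\pm}$. If $\varphi(h)\in T_{\KK}$, then $h\in T$.
\end{lemma}
\begin{proof}
We may assume that $h=\iota_J(M)$ with $M\in\CDem_J(R)$. The map $\CDem_J(\KK)\to G_{\KK}$ sends the Bruhat cell $\B_J^{\pm}(\KK)w\B_J^{\pm}(\KK)$ into $B_{\KK}^{\pm}wB_{\KK}^{\pm}$ for each $w\in\WW_J$. Hence $\varphi(h)\in B^{\pm}_{\KK}$ forces $M\in\B_J^{\pm}(\KK)$, and so $M\in\B^{\pm}_J(R)$ by (Ch2). The first claim now follows from (\ref{eqn:co}). If $\varphi(h)\in T_{\KK}$, this applies to both signs, and $h\in\iota_J(\B_J^+(R)\cap\B_J^-(R))\subseteq T$.
\end{proof}

In particular, if $m_{ij}$ is the order of $s_is_j$ ($i,j\in I$), then the element $(\widetilde{s}_i\widetilde{s}_j)^{m_{ij}}$ of $L_{\{i,j\}}$ lies in $T$. So $s_i\mapsto\widetilde{s}_iT$ defines a morphism $\WW\to N_{\Gamma}(T)/T$. We may therefore read $w\in\WW$ as a coset of $T$ in $\Gamma$, which $\varphi$ and $\pi$ map into the cosets denoted by $w$ in \S\ref{subsection:fields}.


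\section{A covering of the building of \texorpdfstring{$G_{\KK}$}{GK}}\label{section:covering}

\begin{definition}
For $g\in\Gamma$, let $\rho(g)$ be the unique element of $\WW$ with $\pi(g)\in B^+_k\rho(g)B^-_k$. Set
$$Y:=\{g\in\Gamma\mid g\in\rho(g)B^+\}.$$
The map $\rho$ is trivial on $B^+$ and constant on each coset $gB^-$. Hence $B^+\subseteq Y$ and $YT=Y$. We make $Y/T$ a chamber system by declaring that $yT\sim_iy'T$ if $y'\in yL_i$. As $\varphi(L_i)\subseteq P^-_{i\KK}$, we have a chamber map
$$p\co Y/T\to\Delta_{\KK}:\ yT\mapsto\varphi(y)B^-_{\KK}.$$
\end{definition}

\begin{lemma}\label{lemma:existence}
Let $y\in Y$ and $i\in I$. Then $yL_i\subseteq(Y\cap yL_i)B^-$.
\end{lemma}
\begin{proof}
Let $g\in yL_i$ and $w:=\rho(g)$. Since $\pi(y)\in\pi(g)P^-_{ik}$, Lemma~\ref{lemma:Birkhoff}(2) gives $\rho(y)\in\{w,ws_i\}$. Hence $y\in wL_iB^+$, and Lemma~\ref{lemma:permute} yields $g\in wB^+L_i$. We can thus choose $M=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(R)$ with
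$$g\in wB^+\iota_i(M).$$
By Lemma~\ref{lemma:Birkhoff}(1),
$$\pi(\iota_i(M))\in B_k^+w\inv\pi(g)\subseteq B_k^+w\inv B_k^+wB_k^-\subseteq B^+_kB^-_k.$$
If $d$ vanished in $k$, the reduction of $M$ would lie in $\B_i^+(k)\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$, and $\pi(\iota_i(M))$ would lie in $B^+_ks_i$. The Birkhoff decomposition rules this out, so $d\in R^{\times}$.

The matrix $M\begin{psmallmatrix}1&0\\-c/d&1\end{psmallmatrix}$ is upper triangular. The element $u:=x_{-\alpha_i}(c/d)$ of $L_i\cap B^-$ therefore satisfies $gu\in wB^+$. As $\rho(gu)=\rho(g)=w$, we get $gu\in Y\cap yL_i$.
\end{proof}

\begin{prop}\label{prop:covering}
The map $p$ sends each $i$-panel onto an $i$-panel, and is injective on each $J$-residue with $|J|\leq 2$.
\end{prop}
\begin{proof}
Since $R$ is a valuation ring, each line of $\KK^2$ is spanned by a vector $(1,r)$ or $(r,1)$ with $r\in R$. So $\SL_2(R)$ is transitive on these lines, that is, $\SL_2(\KK)=\SL_2(R)\B_i^-(\KK)$. Hence $P^-_{i\KK}=\varphi(L_i)B^-_{\KK}$. For $y\in Y$, Lemma~\ref{lemma:existence} now gives
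$$\varphi(y)P^-_{i\KK}=\varphi(yL_i)B^-_{\KK}=\varphi(Y\cap yL_i)B^-_{\KK},$$
which is the first assertion.

Suppose that $yT$ and $y'T$ lie in the same $J$-residue and have the same image under $p$. Then $h:=y\inv y'$ belongs to $L_J$ and $\varphi(h)\in B^-_{\KK}$. By Lemma~\ref{lemma:rank2}, $h\in B^-$, and so $\rho(y)=\rho(y')$. By the definition of $Y$, this implies that $yB^+=y'B^+$, that is, $h\in B^+$. Thus $\varphi(h)\in B^+_{\KK}\cap B^-_{\KK}=T_{\KK}$, and Lemma~\ref{lemma:rank2} gives $h\in T$.
\end{proof}

In view of Remark~\ref{remark:sc}, the next theorem contains Theorem~\ref{thmintro:main}.

\begin{theorem}\label{thm:main}
Let $\DDD$ be a Kac--Moody root datum whose GCM is $2$-spherical, and let $R$ be a valuation ring satisfying \textup{(co)}, with field of fractions $\KK$. Then the canonical maps
$$\CT_{\DDD}(R)\to\G_{\DDD}(R)\to\G^{\min}_{\DDD}(R)$$
are isomorphisms. The second one maps $U^{\pm}_R$ onto $U^{\pm}_{\KK}\cap\G^{\min}_{\DDD}(R)$.
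\end{theorem}
\begin{proof}
Let $Y_0/T$ be the connected component of the chamber $T$ in $Y/T$. By Proposition~\ref{prop:covering} and Lemma~\ref{lemma:lifting}, $p$ is injective on $Y_0/T$. In particular,
\begin{equation}\label{eqn:fibre}
Y_0\cap\varphi\inv(B^-_{\KK})=T.
\end{equation}
We claim that
\begin{equation}\label{eqn:large}
B^+\subseteq Y_0\quad\textrm{and}\quad\Gamma=Y_0B^-.
\end{equation}
Every $b\in B^+$ is a product of elements of the groups $TU_{\alpha_i}\subseteq L_i$. The partial products lie in $B^+\subseteq Y$, and so define a gallery from $T$ to $bT$ in $Y/T$. This proves the inclusion. Next, Lemmas~\ref{lemma:permute} and~\ref{lemma:existence} give $Y_0B^-L_i=Y_0L_iB^-\subseteq Y_0B^-$ for all $i\in I$. As the $L_i$ generate $\Gamma$, the equality follows.

Combining (\ref{eqn:fibre}) with each half of (\ref{eqn:large}), we obtain
$$B^+\cap\varphi\inv(B^-_{\KK})=T\quad\textrm{and}\quad\varphi\inv(B^-_{\KK})=B^-.$$
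The same argument with the two signs exchanged throughout gives $\varphi\inv(B^+_{\KK})=B^+$. Therefore
$$\ker\varphi\subseteq\varphi\inv(B^+_{\KK})\cap\varphi\inv(B^-_{\KK})=B^+\cap\varphi\inv(B^-_{\KK})=T.$$
Since $\varphi$ is injective on $T$, it is injective on $\Gamma$.

Every real root is $\WW$-conjugate to a simple root, so $\Gamma\to G_R$ is surjective by (R4). The map $G_R\to\G^{\min}_{\DDD}(R)$ is surjective because $R$ is local. Their composite is $\varphi$, and hence both are isomorphisms.

Finally, let $g\in\Gamma$ with $\varphi(g)\in U^{\pm}_{\KK}$. Then $g\in B^{\pm}$, so $g=tu$ with $t\in T$ and $u\in\langle U_{\pm\alpha_i}\mid i\in I\rangle$. As $\varphi(t)\in T_{\KK}\cap U^{\pm}_{\KK}=\{1\}$, we have $g=u$, whose image in $G_R$ lies in $U^{\pm}_R$. This proves the last assertion.
\end{proof}


\end{document}
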